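\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Km}{\mathcal K}
\newcommand{\PMV}{\mathcal{PMV}}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pl}{P}

\title[A short proof of the Pl\"ucker-type inequalities]{A short proof of the
Pl\"ucker-type description of the mixed areas of four convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
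Four compact convex sets in the plane have six pairwise mixed areas. Averkov and Soprunov
proved that the vectors arising in this way are exactly the non-negative solutions of three
quadratic inequalities, the Pl\"ucker-type inequalities. Their proof deforms quadruples of
triangles and enumerates the resulting configurations by computer. We give a short proof
with no deformation and no enumeration. It rests on the fact that six points on a circle
split into two alternating triples in only one way. We also realize all non-zero solutions
of the inequalities by a single construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_1,\dots,K_n$ be nonempty compact convex subsets of $\R^2$. By a theorem of Minkowski,
the area of $x_1K_1+\dots+x_nK_n$ is a quadratic form in the non-negative variables $x_i$:
\[
\Vol_2(x_1K_1+\dots+x_nK_n)=\sum_{i,j=1}^n \V(K_i,K_j)\,x_ix_j .
\]
Its coefficients $\V(K_i,K_j)=\V(K_j,K_i)$ are the \emph{mixed areas}. The question of which
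collections of numbers occur as mixed areas, or as mixed volumes in higher dimensions, was
studied by Heine \cite{Heine} and Shephard \cite{Shephard}; see \cite{Huh} for a recent survey.

Averkov and Soprunov \cite{AS} answered this question for the six off-diagonal coefficients of
four planar sets. They discovered the \emph{Pl\"ucker-type inequality}
\begin{equation}\label{e:ABCD}
\V(A,B)\V(C,D)\le \V(A,C)\V(B,D)+\V(A,D)\V(B,C)
\end{equation}
and proved that its three instances, together with non-negativity, are the only constraints.
Gerrity and Soprunov \cite{GS} have since studied the same question for lattice polygons.
The case $A=B$ of \eqref{e:ABCD} is an earlier Bezout-type inequality, due to Artstein-Avidan,
Florentin, and Ostrover \cite[Prop.~5.1]{AFO} and to Soprunov and Zvavitch \cite[Th.~6.1]{SZ}.

The proof in \cite{AS} is the only one we know of. It reduces \eqref{e:ABCD} to four
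triangles and deforms them until each of their twelve outer normals coincides with another.
It then lists the resulting incidence patterns by computer and examines them one at a time,
quoting the Bezout-type inequality when two triangles are homothetic. For the converse, it
classifies the solutions of the inequalities by weighted graphs and realizes eight families
separately. We simplify both halves.

\begin{enumerate}
\item We prove \eqref{e:ABCD} using only the linearity, monotonicity, and continuity of the
mixed area and its expression through support functions. There is no deformation, no list of
configurations, and no computation in coordinates. The Bezout-type inequality is obtained as
a consequence.
\item We realize every non-zero solution by one formula, with three segments and a
parallelogram, possibly degenerate.
\end{enumerate}

Several ingredients come from earlier work. The reduction to segments and triangles appears in
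both \cite{SZ} and \cite{AS}. Our Lemmas~\ref{L:segments} and~\ref{L:non-alternating} are
variants of \cite[Prop.~4.3 and Lem.~4.4]{AS}, and we prove them in full. In their proof of the
Bezout-type inequality, Soprunov and Zvavitch \cite[Sec.~6]{SZ} replace a body by the
intersection of two circumscribed triangles, and they distinguish whether or not the normals of
these triangles alternate. What is new here is to apply this distinction to \emph{both} pairs
$(A,B)$ and $(C,D)$, after circumscribing. This forces the two pairs to coincide up to
homothety, and then \eqref{e:ABCD} is trivial.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\Km_2$ for the family of nonempty compact convex subsets
of $\R^2$. The mixed area on $\Km_2$ is symmetric and non-negative. In each argument it is
translation invariant, monotone under inclusion, continuous in the Hausdorff metric, and linear
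with respect to Minkowski combinations with non-negative coefficients. For these facts and for
formula \eqref{e:support} below, see \cite[Sec.~5.1]{Schneider}. Two-dimensional convex polygons
are dense in $\Km_2$, see \cite[Sec.~1.8]{Schneider}.

For a convex polygon $P$, let $U_P$ be its set of outer unit normals, and let $P^u$ be the
side with normal $u\in U_P$, of length $|P^u|$. A segment counts as a polygon with two
coinciding sides and two opposite normals. With $h_K(u)=\max_{x\in K}\langle u,x\rangle$
denoting the support function of $K\in\Km_2$, we have
\begin{equation}\label{e:support}
2\V(K,P)=\sum_{u\in U_P}h_K(u)\,|P^u| .
\end{equation}
In particular,
\begin{equation}\label{e:det}
2\V([0,a],[0,b])=|\det(a,b)|\qquad\text{for } a,b\in\R^2 .
\end{equation}

The first lemma is classical, see \cite[Sec.~3.2]{Schneider}. We recall the reason for it.

\begin{lem}\label{L:decompose}
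A convex polygon $P$ is a Minkowski sum of finitely many segments and triangles, all of whose
outer normals belong to $U_P$.
\end{lem}

\begin{proof}
Up to translation, the polygons with normals in $U_P$ correspond, through their side lengths,
to the non-zero points of the cone
$\{x\in\R_{\ge0}^{U_P} : \sum_u x_u u=0\}$. Minkowski addition corresponds to addition in this
cone. The cone is cut out of the orthant by two linear equations, so a generator of an extreme
ray has at most three non-zero coordinates. Every point of the cone is a sum of such generators.
\end{proof}

\begin{lem}\label{L:circumscribe}
Let $A,B$ be convex polygons with $\V(A,B)>0$. For $C\in\Km_2$ put
\[
\widehat C=\{x\in\R^2 : \langle u,x\rangle\le h_C(u)\ \text{ for all } u\in U_A\cup U_B\}.
\]
Then $C\subseteq\widehat C\in\Km_2$, $\V(A,\widehat C)=\V(A,C)$, and $\V(B,\widehat C)=\V(B,C)$.
If $C$ is two-dimensional, then $\widehat C$ is a polygon with normals in $U_A\cup U_B$.
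\end{lem}

\begin{proof}
The set $\widehat C$ is bounded because $U_A\cup U_B$ is the set of normals of the
two-dimensional polygon $A+B$. The inclusion and the last claim are clear from the definition.
On $U_A\cup U_B$ we have $h_C\le h_{\widehat C}\le h_C$, so the two equalities follow
from \eqref{e:support}.
\end{proof}

\section{Statements of main results}

We use the notation of \cite{AS}. The coordinates of $v\in\R^{\binom n2}$ are written
$v_{ij}=v_{ji}$, with $i\ne j$.

\begin{defn}
The \emph{pure mixed volume configuration space} and the \emph{Pl\"ucker space} are
\begin{align*}
\PMV(n,2)&=\big\{(\V(K_i,K_j))_{1\le i<j\le n} : K_1,\dots,K_n\in\Km_2\big\},\\
\Pl_n&=\big\{v\in\R_{\ge0}^{\binom n2} : v_{ij}v_{kl}\le v_{ik}v_{jl}+v_{il}v_{jk}
\ \text{ for all distinct } i,j,k,l\in[n]\big\}.
\end{align*}
\end{defn}

Our goal is the main theorem of Averkov and Soprunov.

\begin{thm}[{\cite[Th.~3.2]{AS}}]\label{T:main}
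We have $\PMV(4,2)=\Pl_4$.
\end{thm}

We prove the inequalities in Section~\ref{S:inequalities} and the reverse inclusion in
Section~\ref{S:realization}. For completeness, Section~\ref{S:more} derives the companion
result for more than four sets.

\begin{thm}[{\cite[Th.~3.3]{AS}}]\label{T:more}
We have $\PMV(n,2)\subseteq\Pl_n$ for $n\ge4$, and the inclusion is strict for $n\ge8$.
\end{thm}

\section{Pl\"ucker-type inequalities for four planar convex sets}\label{S:inequalities}

For $A,B,C,D\in\Km_2$ define
\[
F(A,B;C,D)=\V(A,C)\V(B,D)+\V(A,D)\V(B,C)-\V(A,B)\V(C,D).
\]
We must show that $F\ge0$. The function $F$ is continuous, translation invariant, and linear in
each argument. It is unchanged when we swap $A$ with $B$, or $C$ with $D$, or the pair $(A,B)$
with the pair $(C,D)$. Two terms cancel when $C=A$ or $C=B$, which leaves
\begin{equation}\label{e:repeat}
F(A,B;A,D)=\V(A,A)\V(B,D)\ge0,\qquad F(A,B;B,D)=\V(B,B)\V(A,D)\ge0 .
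\end{equation}
Also, in the setting of Lemma~\ref{L:circumscribe},
\begin{equation}\label{e:hat}
F(A,B;C,D)\ge F(A,B;\widehat C,D).
\end{equation}
Indeed, passing to $\widehat C$ preserves $\V(A,C)$ and $\V(B,C)$, and does not decrease
$\V(C,D)$.

\subsection{Special cases}

\begin{lem}\label{L:segments}
If each of $A,B$ is a segment or a point, then $F(A,B;C,D)\ge0$ for all $C,D\in\Km_2$.
\end{lem}

\begin{proof}
This is clear if $\V(A,B)=0$. Otherwise $A$ and $B$ are non-parallel segments, and $\widehat C$
is the intersection of a strip parallel to $A$ and a strip parallel to $B$. Thus $\widehat C$ is
a translate of $\alpha A+\beta B$ with $\alpha,\beta\ge0$. By \eqref{e:hat} and \eqref{e:repeat},
\[
F(A,B;C,D)\ge\alpha F(A,B;A,D)+\beta F(A,B;B,D)\ge0.\qedhere
\]
\end{proof}

We say that two triangles \emph{alternate} if their six outer unit normals are distinct and,
in their cyclic order on the unit circle, belong to the two triangles in turn.

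\begin{lem}\label{L:non-alternating}
Let each of $A,B$ be a segment or a triangle. Unless $A$ and $B$ are alternating triangles, we
have $F(A,B;C,D)\ge0$ for all $C,D\in\Km_2$.
\end{lem}

\begin{proof}
We first find $p\in A$ and $u\in U_B$ such that
\begin{equation}\label{e:vertex}
h_A(w)=\langle w,p\rangle\qquad\text{for all } w\in U_B\setminus\{u\}.
\end{equation}
If one of the two sets is a segment, we may assume it is $B$. Then \eqref{e:vertex} concerns a
single $w$ and can be satisfied. If both are triangles, the normals of $A$ divide the circle
into three closed arcs, and on each arc $h_A$ is attained at one fixed vertex of $A$. Some arc
contains two normals of $B$. Otherwise each arc would contain exactly one, in its interior, and
the triangles would alternate. Take the vertex of that arc as $p$ and the third normal of $B$
as $u$.

Translate $A$ so that $p=0$, and pick $q\in A$ with $\langle u,q\rangle=h_A(u)\ge0$. Put
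$I=[0,q]\subseteq A$ and $J=B^u\subseteq B$. By \eqref{e:support} and \eqref{e:vertex},
\[
2\V(A,B)=\langle u,q\rangle\,|J|=2\V(I,J).
\]
So replacing $(A,B)$ by $(I,J)$ preserves the negative term of $F$ and, by monotonicity, does
not increase the other two. Hence $F(A,B;C,D)\ge F(I,J;C,D)\ge0$, by Lemma~\ref{L:segments}.
\end{proof}

\subsection{The general case}

\begin{prop}\label{P:inequality}
We have $F(A,B;C,D)\ge0$ for all $A,B,C,D\in\Km_2$.
\end{prop}

\begin{proof}
Suppose that $F(A,B;C,D)<0$. We modify the four sets, keeping $F$ negative. By continuity, we
may assume that they are two-dimensional polygons. By Lemma~\ref{L:decompose} and linearity,
we may replace $A$ and $B$ by suitable summands, each a segment or a triangle.
Lemma~\ref{L:non-alternating} shows that $A$ and $B$ are now alternating triangles. Let
$U=U_A\cup U_B$ be the set of their six normals.

By \eqref{e:hat}, we may replace $C$ and then $D$ by the polygons $\widehat C$ and $\widehat D$,
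whose normals lie in $U$. Passing to summands again, we may assume that each of $C,D$ is a
segment or a triangle with normals in $U$. Since $F(C,D;A,B)=F(A,B;C,D)<0$,
Lemma~\ref{L:non-alternating} shows that $C$ and $D$ are alternating triangles as well.

The six normals of $C$ and $D$ therefore exhaust $U$. But $U$ splits into two alternating
triples in only one way, so $U_C=U_A$ or $U_C=U_B$. Triangles with the same outer normals differ
by a translation and a positive dilation. Thus $C$ is a translate of $\lambda A$ or $\lambda B$
with $\lambda>0$, and \eqref{e:repeat} gives $F(A,B;C,D)\ge0$, a contradiction.
\end{proof}

\begin{rem}
The argument of Lemma~\ref{L:non-alternating} does not extend to alternating triangles.
If $A$ is a triangle and $B=-A$, then $\V(A,B)=2\Vol_2(A)$, whereas $\V(I,J)\le\Vol_2(A)$ for
all segments $I\subseteq A$ and $J\subseteq B$. This is why we turn to the second pair.
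\end{rem}

\section{The proof of $\PMV(4,2)=\Pl_4$}\label{S:realization}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Proposition~\ref{P:inequality} gives $\PMV(4,2)\subseteq\Pl_4$. Conversely, let $v\in\Pl_4$.
Four points realize $v=0$, so assume $v\ne0$. Both $\PMV(4,2)$ and $\Pl_4$ are invariant under
relabeling the indices and under multiplication by positive numbers. Hence we may assume that
$v_{12}=1$, and it suffices to find sets with $2\V(K_i,K_j)=v_{ij}$. The three inequalities
defining $\Pl_4$ now read
\begin{equation}\label{e:interval}
|v_{13}v_{24}-v_{14}v_{23}|\le v_{34}\le v_{13}v_{24}+v_{14}v_{23}.
\end{equation}
For $t\in[0,1]$ put
\begin{gather*}
K_1=[0,e_1],\qquad K_2=[0,e_2],\qquad K_3=[0,\,v_{23}e_1+v_{13}e_2],\\
K_4=(1-t)\,[0,\,v_{24}e_1+v_{14}e_2]+t\,[0,\,-v_{24}e_1+v_{14}e_2].
\end{gather*}
By \eqref{e:det} and linearity, $2\V(K_i,K_j)=v_{ij}$ for the five pairs other than $\{3,4\}$,
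and
\[
2\V(K_3,K_4)=(1-t)\,|v_{13}v_{24}-v_{14}v_{23}|+t\,(v_{13}v_{24}+v_{14}v_{23}).
\]
By \eqref{e:interval}, this equals $v_{34}$ for some $t\in[0,1]$.
\end{proof}

\section{More than four sets}\label{S:more}

As in \cite[Sec.~7]{AS}, we obtain strictness by forcing four of the sets to be segments.

\begin{proof}[Proof of Theorem~\ref{T:more}]
The inclusion follows from Proposition~\ref{P:inequality}. For $n\ge8$, define $v$ by
$v_{i,i+4}=0$ for $i\in[4]$, with all other coordinates equal to $1$. The four pairs on which
$v$ vanishes are disjoint. So for distinct $i,j,k,l$ the products $v_{ik}v_{jl}$ and
$v_{il}v_{jk}$ cannot both vanish, and $v\in\Pl_n$.

Suppose that $K_1,\dots,K_n$ realize $v$. None of them is a point, since each has a positive
mixed area with another. For $i\in[4]$, choose a segment $J\subseteq K_{i+4}$ of positive
length. Then $\V(K_i,J)=0$ by monotonicity, so by \eqref{e:support} the set $K_i$ is a
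translate of a segment $[0,a_i]$. By \eqref{e:det}, each $d_{ij}=\det(a_i,a_j)$ with
$1\le i<j\le4$ equals $\pm2$. The Pl\"ucker relation
$d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23}=0$ then reads $\pm4\pm4\pm4=0$, which is impossible.
\end{proof}

\end{document}
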